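\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\Fu}{\mathcal F}
\newcommand{\Du}{\mathcal D}
\newcommand{\Ru}{\mathcal R}
\newcommand{\Pu}[1]{\Pi_{\mathrm u,\infty}^{(#1)}}
\newcommand{\Pufin}[1]{\Pi_{\mathrm u,\mathrm{fin}}^{(#1)}}
\newcommand{\rev}{\operatorname{rev}}
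\newcommand{\Col}{\operatorname{Col}}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt,leftmargin=2em}
\title{\Large\bfseries The phase transition of uniform Tur\'an densities in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li and Liu showed that, when $r$ is sufficiently large, the $(r-2)$-uniform Tur\'an densities of arbitrary families of $r$-graphs consist of countably many algebraic numbers below $4r^{-r}$ together with the whole interval $[4r^{-r},1]$. We prove this for every $r\ge3$. In particular, every real number in $[4/27,1]$ is the uniform Tur\'an density of a family of $3$-graphs, and the constant $4/27$ is best possible. The proof builds a short interval starting at $4/27$ by a greedy procedure on $3$-palettes, and extends it to $[4/27,1]$ by iterating six explicit maps.
\end{abstract}

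\section{Introduction}\label{sec:intro}
Fix an integer $r\ge3$. An \emph{$r$-graph} is a finite hypergraph all of whose edges have $r$ vertices. For an $(r-2)$-graph $G$, write $\mathcal K_r(G)$ for the collection of $r$-sets of vertices that span a clique in $G$. We call an $n$-vertex $r$-graph $H$ \emph{$(d,\eta,r-2)$-dense} if, for each $(r-2)$-graph $G$ on $V(H)$, at least $d|\mathcal K_r(G)|-\eta n^r$ members of $\mathcal K_r(G)$ are edges of $H$. Let $\Fu$ be a family of $r$-graphs, each with at least one edge. The \emph{$(r-2)$-uniform Tur\'an density} $\pi_{r-2}(\Fu)$ is the supremum of those $d\in[0,1]$ for which arbitrarily large $\Fu$-free $(d,\eta,r-2)$-dense $r$-graphs exist for every $\eta>0$. Let $\Pu r$ be the set of values of $\pi_{r-2}$ on all families, and $\Pufin r$ the set of its values on finite families.

For $r=3$ this parameter goes back to Erd\H{o}s and S\'os~\cite{es}. Its known values include $1/4$ for $K_4^{(3)}$ minus an edge~\cite{gkv}, $4/27$ for tight cycles of length at least 5 and not divisible by 3~\cite{cycles}, and $1/2$ for $K_4^{(3)}$~\cite{bucic,kkllsw}. Reiher, R\"odl, and Schacht~\cite{rrs} showed that no $3$-graph has uniform density in $(0,1/27)$.

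Our subject is the set $\Pu r$ as a whole. For ordinary Tur\'an densities, Frankl and R\"odl~\cite{fr} found the first non-jumps, and Liu and Pikhurko~\cite{lp} found the first intervals of densities; see~\cite{gs,lm} for other recent results on non-jumps. The first interval of uniform densities is due to Li, Liu, and Pikhurko~\cite{llp}, who obtained $[1-\delta,1]\subseteq\Pu3$ for some $\delta>0$.

Uniform densities are governed by palettes, as shown by Lamaison~\cite{lamaison} for a single $3$-graph and by Lin, Sun, Wang, and Zhou~\cite{lswz} in general. An \emph{$r$-palette} $P$ is a subset of $C(P)^r$, where $C(P)$ is a nonempty finite set of \emph{colors}; the members of $P$ are its \emph{admissible tuples}. A \emph{weighting} of $P$ is a probability vector $\bx$ indexed by $C(P)$. The polynomial and the \emph{Lagrangian} of $P$ are
\[
\Lambda_P(\bx)\coloneqq\sum_{(c_1,\ldots,c_r)\in P}x_{c_1}\cdots x_{c_r}
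\quad\text{and}\quad
\lambda(P)\coloneqq\max_{\bx}\Lambda_P(\bx).
\]
Let $\Du_r$ be the set of Lagrangians of $r$-palettes.

Li and Liu~\cite[Theorem 1.2]{ll} proved that, for every $r\ge3$, the sets $\Pu r$ and $\Du_r$ agree below $4r^{-r}$, so that only countably many densities lie there. Their main theorem~\cite[Theorem 1.1]{ll} adds that $[4r^{-r},1]\subseteq\Pu r$ when $r$ is sufficiently large. They remark that $r\ge30$ suffices, and they obtain a short interval starting at $4r^{-r}$ when $r\ge12$~\cite[Theorem 1.3]{ll}. We remove the restriction on the uniformity.

\begin{theorem}\label{thm:main}
For every $r\ge3$, we have $\Pu r=\bigl(\Du_r\cap[0,4r^{-r})\bigr)\cup[4r^{-r},1]$.
\end{theorem}

\emph{Remark.} The description below $4r^{-r}$ is the result of Li and Liu just quoted. Our contribution is the inclusion $[4r^{-r},1]\subseteq\Pu r$ for all $r\ge3$. The proof of this inclusion for large $r$ in~\cite{ll} relies on a theorem of Li, Liu, and Mubayi about ordinary Tur\'an densities. Ours uses no result on ordinary densities and no previously known interval.

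A \emph{homomorphism} $P\to Q$ is a map $C(P)\to C(Q)$ that sends admissible tuples to admissible tuples. A sequence of $r$-palettes with $P_{n+1}\to P_n$ for all $n$ is called \emph{projective}. Let $\Ru_r$ be the set of limits $\lim_{n\to\infty}\lambda(P_n)$ along such sequences. Li, Liu, and Pikhurko~\cite{llp} showed that $\Ru_r\subseteq\Pu r$. The main step towards Theorem~\ref{thm:main} is an explicit interval at the threshold in uniformity 3.

\begin{theorem}\label{thm:seed}
We have $\bigl[\frac4{27},\frac4{27}\bigl(1+\frac1{7000}\bigr)\bigr]\subseteq\Ru_3$.
\end{theorem}

The proof of Theorem~\ref{thm:main} also gives the following consequences.

\begin{corollary}\label{cor:main}
For every $r\ge3$, the following hold.
\begin{enumerate}
\item The set $\Pu r$ has interior $(4r^{-r},1)$ and Lebesgue measure $1-4r^{-r}$. A transcendental number in $[0,1]$ belongs to it if and only if it exceeds $4r^{-r}$.
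\item The set $\Pufin r$ is dense in $[4r^{-r},1]$.
\item We have $\Pu r=\Ru_r$.
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{thm:seed}, we fix a target $\tau$ slightly above $4/27$ and approach it from above. We start from a perturbation of the complete $3$-graph on 26 vertices, with one ordering of each edge, because $\binom{26}3/26^3$ is just below $4/27$. In each step we cut a set of colors into $k$ parts and delete some triples having two entries in the same part. We take the least $k$ that keeps the Lagrangian above $\tau$. By convexity, this choice divides the distance to $\tau$ by at least $k$. It also forces every weighting of value above $\tau$ to be nearly uniform on the $k$ parts, so unions of parts are heavy enough to be used in later steps. We never need to compute the Lagrangians along the way.

To enlarge the interval, we add one color whose link has Lagrangian $\ell$. This replaces a Lagrangian $p\le\ell/3$ by $4\ell^3/(27(\ell-p)^2)$. Iterating this map drives $p$ up to $\ell/3$, in very small steps when $p$ is close to $\ell/3$. Six values of $\ell$ carry the interval of Theorem~\ref{thm:seed} all the way to 1.

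Several ingredients come from earlier work. Deleting repeated-color triples from successive blowups of a nearly complete palette is the idea behind~\cite{llp}, where the optimal weights are controlled by a tower of expander $2$-lifts. Here the greedy choice of $k$ provides that control. The plan of constructing one interval and then propagating it follows~\cite{ll,llp}. Adding an apex vertex is a familiar device for ordinary non-jumps, see for example~\cite{lm}, and product color sets are used in~\cite[Section 6]{ll} much as we use them.

Section~\ref{sec:palettes} states the results that we quote. Section~\ref{sec:construction} proves Theorem~\ref{thm:seed}, and Section~\ref{sec:intervals} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:remarks} comments on the range below the threshold.

\section{Palettes and projective sequences}\label{sec:palettes}
A weighting $\bx$ of $P$ is \emph{optimal} if $\Lambda_P(\bx)=\lambda(P)$. For $S\subseteq C(P)$, put $\bx(S)\coloneqq\sum_{u\in S}x_u$. Pushing an optimal weighting forward along a homomorphism $P\to Q$ shows that $\lambda(P)\le\lambda(Q)$. Hence the Lagrangians of a projective sequence converge. Constant sequences give $\Du_r\subseteq\Ru_r$.

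An $r$-graph $H$ is \emph{$P$-colorable} if there are a linear order on $V(H)$ and a map $\chi\colon\binom{V(H)}{r-1}\to C(P)$ such that $(\chi(e\setminus\{v_1\}),\ldots,\chi(e\setminus\{v_r\}))\in P$ for each edge $e=\{v_1<\cdots<v_r\}$. Denote the class of these $r$-graphs by $\Col(P)$, and note that $P\to Q$ implies $\Col(P)\subseteq\Col(Q)$. The palette $P$ is \emph{$\Fu$-deficient} if $\Fu\cap\Col(P)=\varnothing$. Reversing every tuple of $P$ gives a palette $\rev(P)$ with the same Lagrangian.

We use the palette theorems of Lin, Sun, Wang, and Zhou in the weighted form recorded in~\cite[Theorem 2.1]{ll}. For $r=3$, part (ii) is due to~\cite{kpss,kklt}.

\begin{theorem}[{\cite[Theorems 1.4 and 1.6]{lswz}}]\label{thm:tools}
Let $r\ge3$.
\begin{enumerate}
\item For every family $\Fu$ of $r$-graphs, $\pi_{r-2}(\Fu)$ is the supremum of $\lambda(P)$ over the $\Fu$-deficient $r$-palettes $P$.
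\item Two $r$-palettes satisfy $\Col(Q)\subseteq\Col(P)$ if and only if $Q\to P$ or $Q\to\rev(P)$.
\end{enumerate}
\end{theorem}

The next theorem is due to Li and Liu. For $r=3$, part (ii) was proved by King, Piga, Sales, and Sch\"ulke~\cite{kpss}.

\begin{theorem}[{\cite[Theorems 1.2(ii) and A.1]{ll}}]\label{thm:low}
Let $r\ge3$.
\begin{enumerate}
\item We have $\Pu r\cap[0,4r^{-r}]=\Du_r\cap[0,4r^{-r}]$, and all members of this set are algebraic.
\item We have $\Du_r\subseteq\Pufin r$.
\end{enumerate}
\end{theorem}

For completeness, we give a short proof of the realization theorem of Li, Liu, and Pikhurko in the form that we need.

\begin{proposition}[{\cite[Proposition 3.1 and Section 6]{llp}}]\label{prop:projective}
For every $r\ge3$, we have $\Ru_r\subseteq\Pu r$.
\end{proposition}
\begin{proof}
Let $(P_n)$ be a projective sequence with $\lambda(P_n)\to\tau$. Let $\Fu$ consist of the $r$-graphs outside $\bigcap_n\Col(P_n)$. If $Q$ is $\Fu$-deficient, then $\Col(Q)\subseteq\Col(P_n)$ for all $n$, so $\lambda(Q)\le\tau$ by Theorem~\ref{thm:tools}(ii).

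Conversely, fix $N>r$. Sample $N$ colors independently from an optimal weighting of $P_n$, and pull $P_n$ back to a palette on $[N]=\{1,\ldots,N\}$. Each tuple of distinct indices is admissible with probability $\lambda(P_n)\ge\tau$. Thus some palette on $[N]$ with at least $\tau(N-r)^r$ tuples maps to $P_n$. There are finitely many palettes on $[N]$, so one such palette $Q$ maps to $P_n$ for infinitely many $n$, and hence for all $n$. It is $\Fu$-deficient and has $\lambda(Q)\ge\tau(1-r/N)^r$. Letting $N\to\infty$ in Theorem~\ref{thm:tools}(i) gives $\pi_{r-2}(\Fu)=\tau$.
\end{proof}

We also need a well-known inequality.

\begin{fact}\label{fact:cyclic}
For $p,q,s\ge0$, we have $p^2q+q^2s+s^2p\le\frac4{27}(p+q+s)^3$.
\end{fact}
\begin{proof}
By cyclic symmetry, assume that $q$ lies between $p$ and $s$. Then $s(q-p)(q-s)\le0$, that is, $q^2s+s^2p\le qs^2+pqs$. The left side of the claimed inequality is therefore at most $q(p+s)^2$, and AM--GM completes the proof.
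\end{proof}

\section{A 3-uniform palette construction}\label{sec:construction}
Throughout this section, fix a real number $\tau$ with
\[
\frac4{27}<\tau\le\frac4{27}\Bigl(1+\frac1{7000}\Bigr).
\]
We first describe a class of palettes and bound their optimal weights. We then find a member of this class whose Lagrangian is very slightly above $\tau$, and refine it to a projective sequence with limit $\tau$.

\begin{definition}\label{def:standard}
A $3$-palette is \emph{standard} if its colors are partitioned into 26 nonempty classes, namely the \emph{central} classes $V_a,V_b,V_c,V_w$ and the \emph{outer} classes $Y_1,\ldots,Y_{22}$, and its admissible triples are the following.
\begin{enumerate}
\item All triples whose entries come from three different classes, not all central, taken in the order in which the classes were just listed.
\item Any selection of triples from the five \emph{boxes}
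\[
V_w\times V_a^2,\qquad V_b\times V_a^2,\qquad V_c\times V_b^2,\qquad V_c\times V_w^2,\qquad V_a\times V_c^2.
\]
\item Any selection of triples from $Y_1^3\cup\cdots\cup Y_{22}^3$.
\end{enumerate}
\end{definition}

Write $\bv=(a,b,c,w,y_1,\ldots,y_{22})$ for the class weights, and let $\mathbb S_{26}$ be the simplex of all such probability vectors. Let $e_j$ be the $j$th elementary symmetric polynomial. For $\gamma\in[0,1]^5$ and $\theta\in[0,4/27]^{22}$, define
\[
\begin{aligned}
G_\gamma&\coloneqq\gamma_1wa^2+\gamma_2ba^2+\gamma_3cb^2+\gamma_4cw^2+\gamma_5ac^2,\\
f_{\gamma,\theta}(\bv)&\coloneqq e_3(\bv)-e_3(a,b,c,w)+G_\gamma+\sum_{i=1}^{22}\theta_iy_i^3.
\end{aligned}
\]

\begin{lemma}\label{lem:weights}
Suppose that $\bv$ maximizes $f=f_{\gamma,\theta}$ on $\mathbb S_{26}$ and that $f(\bv)>4/27$. Then
\[
\min\{a,b,c,w\}>\frac1{65}\qquad\text{and}\qquad\sum_{i=1}^{22}\theta_i>2.
\]
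\end{lemma}
\begin{proof}
We first show that every coordinate of $\bv$ is less than $1/15$. By the Lagrange multiplier condition and Euler's identity, the partial derivative of $f$ in any positive coordinate equals $3f(\bv)>4/9$. Put $M\coloneqq\max\{a,b,c,w\}$.

If all $y_i$ were zero, Fact~\ref{fact:cyclic} would give $f(\bv)=G_\gamma\le a^2(b+w)+(b+w)^2c+c^2a\le4/27$. So some $y_i$ is positive. For every such $i$, the identity $2e_2(z_1,z_2,\ldots)=(\sum_j z_j)^2-\sum_j z_j^2$ gives
\[
\frac49<\frac{\partial f}{\partial y_i}\le\frac{(1-y_i)^2-M^2}2+\frac49y_i^2.
\]
This rearranges to $9M^2<(1-y_i)(1-17y_i)$. Hence $y_i<1/17$ and $M<1/3$.

Suppose that $M>0$. Choose a central coordinate equal to $M$, and let $S$ be the sum of the other three central coordinates. The derivatives of $G_\gamma$ in $a,b,w,c$ are at most
\[
2a(b+w)+c^2,\qquad a^2+2bc,\qquad a^2+2wc,\qquad b^2+w^2+2ac,
\]
respectively. In each case, the derivative in the chosen coordinate is at most $2MS$. The derivative of $e_3(\bv)-e_3(a,b,c,w)$ in that coordinate is $\frac12((1-M)^2-S^2-\sum_iy_i^2)$. Therefore
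\[
\frac49<\frac{(1-M)^2-S^2}2+2MS\le\frac{(1-M)^2}2+2M^2=\frac49+\frac{(1-3M)(1-15M)}{18}.
\]
Since $M<1/3$, we conclude that $M<1/15$.

We now expand around the uniform vector. For each of the 26 coordinates $v$, write $26v=1+\delta_v$. Then $\sum_v\delta_v=0$ and $-1\le\delta_v\le3/4$. Consequently,
\begin{equation}\label{eq:base}
26^3e_3(\bv)=2600-12\sum_v\delta_v^2+\frac13\sum_v\delta_v^3\le2600-\frac{47}4\sum_v\delta_v^2.
\end{equation}
For $z_1,z_2,z_3\in[-1,3/4]$, we have
\begin{equation}\label{eq:monomial}
1+\sum_jz_j-\frac56\sum_jz_j^2\le\prod_{j=1}^3(1+z_j)\le1+\sum_jz_j+\frac54\sum_jz_j^2.
\end{equation}
Indeed, the lower bound follows from $e_2(z_1,z_2,z_3)\ge-\frac12\sum_jz_j^2$ and $|z_1z_2z_3|\le\frac13\sum_j|z_j|^3\le\frac13\sum_jz_j^2$. The upper bound follows from $\prod_j(1+z_j)\le\frac13\sum_j(1+z_j)^3$ and $z_j^3\le\frac34z_j^2$.

Counted with multiplicity, the variables $a,b,c,w$ occur $5,3,4,3$ times in the five monomials of $G_\gamma$. Each occurs 3 times in the four monomials of $e_3(a,b,c,w)$. Since $\gamma_j\le1$ and $5\cdot\frac54+3\cdot\frac56=\frac{35}4$, the bounds~\eqref{eq:monomial} give
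\begin{equation}\label{eq:central}
26^3\bigl(G_\gamma-e_3(a,b,c,w)\bigr)\le1+2\delta_a+\delta_c+\frac{35}4\bigl(\delta_a^2+\delta_b^2+\delta_c^2+\delta_w^2\bigr).
\end{equation}
For $\delta=\delta_{y_i}$, we use $(1+\delta)^3\le1+3\delta+\frac{15}4\delta^2$ and $\theta_i\le4/27$ to get
\begin{equation}\label{eq:outer}
\theta_i(1+\delta)^3-\frac{47}4\delta^2\le\theta_i+3\theta_i\delta-11\delta^2\le\theta_i+\frac{9\theta_i^2}{44}\le\frac{34}{33}\theta_i.
\end{equation}
Put $Z\coloneqq(\delta_a-\frac13)^2+\delta_b^2+(\delta_c-\frac16)^2+\delta_w^2$. Combining \eqref{eq:base}, \eqref{eq:central}, and \eqref{eq:outer}, and completing squares, we obtain
\[
26^3f(\bv)\le2601+\frac5{12}-3Z+\frac{34}{33}\sum_{i=1}^{22}\theta_i.
\]
The left side exceeds $26^3\cdot4/27=70304/27>2603.85$. Thus
\[
2.43+3Z<\frac{34}{33}\sum_{i=1}^{22}\theta_i\le\frac{34}{33}\cdot\frac{88}{27}<3.36.
\]
It follows that $\sum_i\theta_i>2$ and $Z<0.31<(3/5)^2$. Each of $\delta_a,\delta_b,\delta_c,\delta_w$ therefore exceeds $-3/5$, and each central coordinate exceeds $\frac25\cdot\frac1{26}=\frac1{65}$.
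\end{proof}

We use the outer classes to approximate $\tau$. The procedure imitates the greedy expansion of a real number into unit fractions, and the growth of the denominators is that of Sylvester's sequence~\cite{sylvester}.

\begin{lemma}\label{lem:start}
There is a standard palette $P_0$ that contains all five boxes, induces on each outer class a palette of Lagrangian at most $4/27$, and satisfies $0<\lambda(P_0)-\tau<10^{-8}$.
\end{lemma}
\begin{proof}
For $\bs\in[0,1]^{22}$, let $F(\bs)$ be the maximum of $f_{\gamma,\theta}$ on $\mathbb S_{26}$, where $\gamma=(1,\ldots,1)$ and $\theta_i=\frac4{27}(1-s_i)$. The function $F$ is continuous, symmetric, nonincreasing in each variable, and at most 1. It is convex because it is a maximum of affine functions of $\bs$. Evaluating at the uniform vector gives
\[
F(0,\ldots,0)\ge\frac{2600-4+5+88/27}{26^3}=\frac4{27}\Bigl(1+\frac{11}{70304}\Bigr)>\tau.
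\]
For $i=1,\ldots,22$ in turn, let $k_i$ be the least positive integer such that
\[
F(1/k_1,\ldots,1/k_i,0,\ldots,0)>\tau.
\]
These integers exist by continuity. We claim that, for $i<22$,
\begin{equation}\label{eq:sylvester}
k_i\ge2\quad\Longrightarrow\quad k_{i+1}>k_i(k_i-1).
\end{equation}
To see this, put $s\coloneqq1/(k_i-1)$ and $F_i(p,q)\coloneqq F(1/k_1,\ldots,1/k_{i-1},p,q,0,\ldots,0)$. Minimality of $k_i$ and symmetry give $F_i(s,0)=F_i(0,s)\le\tau$. By convexity, $F_i(1/k_i,s-1/k_i)\le\tau$. Since $F_i(1/k_i,1/k_{i+1})>\tau$, monotonicity gives $1/k_{i+1}<s-1/k_i$, which is~\eqref{eq:sylvester}.

Apply Lemma~\ref{lem:weights} with $\theta_i=\frac4{27}(1-1/k_i)$. Since $13\cdot\frac4{27}<2$, at least 14 of the $k_i$ are at least 2. In particular, $k_i\ge2$ for some $i\le9$. Now~\eqref{eq:sylvester} shows that $k_9,\ldots,k_{13}$ are at least $2,3,7,43,1807$, that $k_{14}>10^6$, and that $k_{22}\ge k_{15}>10^8$. Put $k\coloneqq k_{22}$ and $h(s)\coloneqq F(1/k_1,\ldots,1/k_{21},s)$. Convexity and the minimality of $k$ give
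\[
\tau<h\Bigl(\frac1k\Bigr)\le\frac1k\,h(0)+\frac{k-1}k\,h\Bigl(\frac1{k-1}\Bigr)\le\frac1k+\tau<\tau+10^{-8}.
\]

It remains to realize $h(1/k)$ as a Lagrangian. Let each central class of $P_0$ be a single color, and include all five boxes. Let $Y_i\coloneqq\{u_{i,0},\ldots,u_{i,k_i}\}$, and select from $Y_i^3$ the triples $(u_{i,0},u_{i,j},u_{i,l})$ with distinct $j,l\in[k_i]$. If $Y_i$ has total weight $y_i$, then Cauchy--Schwarz and AM--GM show that the largest possible contribution of these triples is $\frac4{27}(1-1/k_i)y_i^3$. The contribution of the triples of types (i) and (ii) depends only on the class weights. Hence $\lambda(P_0)=F(1/k_1,\ldots,1/k_{22})=h(1/k)$.
\end{proof}

We next describe the refinement step. Let $P$ be a $3$-palette, and let $E,T\subseteq C(P)$ satisfy $E\times T^2\subseteq P$. For $k\ge1$, the \emph{$k$-splitting} of $P$ at $(E,T)$ is the palette $P^{(k)}$ on $C(P)\times[k]$ defined as follows. Take all triples $((u_1,j_1),(u_2,j_2),(u_3,j_3))$ with $(u_1,u_2,u_3)\in P$, and delete those for which $(u_1,u_2,u_3)\in E\times T^2$ and $j_2=j_3$. Projection to the first coordinate is a homomorphism $P^{(k)}\to P$. We write $\bar\bx$ for the image of a weighting $\bx$ under this projection.

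\begin{lemma}\label{lem:split}
Let $P,E,T$ be as above, and suppose that $\rho\coloneqq\lambda(P)-\tau>0$. Then there is a least $k\ge1$ with $\lambda(P^{(k)})>\tau$, and it has the following properties.
\begin{enumerate}
\item We have $\lambda(P^{(k)})-\tau\le\rho/k$.
\item Let $\bx$ be a weighting with $\Lambda_{P^{(k)}}(\bx)>\tau$, and put $e\coloneqq\bar\bx(E)$ and $t\coloneqq\bar\bx(T)$. Then $k>et^2/\rho$, and every $J\subseteq[k]$ satisfies
\[
e\Bigl(\bx(T\times J)-\frac{|J|}k\,t\Bigr)^2\le\rho.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For any $k$ and any weighting $\bx$ of $P^{(k)}$, define $e,t$ as in (ii) and put $t_j\coloneqq\bx(T\times\{j\})$. The deleted triples have total weight $e\sum_jt_j^2$, so
\begin{equation}\label{eq:split}
\Lambda_{P^{(k)}}(\bx)=\Lambda_P(\bar\bx)-\frac{et^2}k-e\sum_{j=1}^k\Bigl(t_j-\frac tk\Bigr)^2.
\end{equation}
For $s\in[0,1]$, let $h(s)$ be the maximum of $\Lambda_P(\boldsymbol z)-s\,\boldsymbol z(E)\boldsymbol z(T)^2$ over the weightings $\boldsymbol z$ of $P$. This function is continuous, convex, and nonincreasing, and $h(0)=\tau+\rho$. The last sum in~\eqref{eq:split} vanishes when the weight of each color of $P$ is divided equally among its $k$ copies. Hence $\lambda(P^{(k)})=h(1/k)$, and the required $k$ exists by continuity.

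For $k=1$, part (i) follows from monotonicity. For $k\ge2$, minimality gives $h(1/(k-1))\le\tau$, so convexity gives $h(1/k)\le\frac1k(\tau+\rho)+\frac{k-1}k\tau=\tau+\rho/k$.

For (ii), equation~\eqref{eq:split} gives $\tau<\tau+\rho-et^2/k$, which is the first assertion. Together with (i), it also gives
\[
e\sum_{j=1}^k\Bigl(t_j-\frac tk\Bigr)^2<h\Bigl(\frac1k\Bigr)-\tau\le\frac\rho k.
\]
The second assertion follows by Cauchy--Schwarz, since $|J|\le k$.
\end{proof}

The boxes $V_a\times V_c^2$, $V_c\times V_b^2$, and $V_b\times V_a^2$ form a cycle. We start by splitting at $(V_w,V_a)$, and then move around this cycle indefinitely. Each time a set is cut into parts, about half of the parts form the set $E$ for the next step, and the remaining parts are cut again three steps later.

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
The palette with the single triple $(u,v,v)$, where $u\ne v$, has Lagrangian $4/27$. So it suffices to show that $\tau\in\Ru_3$. Take $P_0$ from Lemma~\ref{lem:start}, and put
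\[
E_1\coloneqq V_w,\qquad T_1\coloneqq V_a,\qquad T_2\coloneqq V_c,\qquad T_3\coloneqq V_b.
\]
For $d=1,2,\ldots$, let $P_d$ be the $k_d$-splitting of $P_{d-1}$ at $(E_d,T_d)$, where $k_d$ is least subject to $\lambda(P_d)>\tau$. Then define
\[
E_{d+1}\coloneqq T_d\times\{j\in[k_d]\colon j\le k_d/2\},\qquad
T_{d+3}\coloneqq T_d\times\{j\in[k_d]\colon j>k_d/2\}.
\]
We identify a set of colors with its preimages in all later palettes. With this convention, $T_d$ is the disjoint union of $E_{d+1}$ and $T_{d+3}$.

We first check that each step is defined. By induction, the sets $E_1,\ldots,E_d,T_d,T_{d+1},T_{d+2}$ are pairwise disjoint. The set $T_d$ lies in $V_a$, $V_c$, or $V_b$ according as $d\equiv1$, $2$, or $0\pmod3$, and $E_d\subseteq T_{d-1}$ for $d\ge2$. Thus $E_d\times T_d^2$ lies in one of the five boxes. All triples deleted before step $d$ have their first entry in $E_1\cup\cdots\cup E_{d-1}$. Hence $E_d\times T_d^2\subseteq P_{d-1}$, and Lemma~\ref{lem:split} applies. Only triples in the boxes are ever deleted, so every $P_d$ is standard. Its restriction to $Y_i$ maps to the restriction of $P_0$ to $Y_i$, and so has Lagrangian at most $4/27$.

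Call a weighting $\bx$ of $P_d$ \emph{good} if $\Lambda_{P_d}(\bx)>\tau$ and every central class has weight at least $1/65$. For $d\ge1$, the projection of a good weighting of $P_d$ is a good weighting of $P_{d-1}$.

Every optimal weighting of $P_d$ is good. Indeed, write its restriction to each class as the class weight times a probability vector, choosing this vector arbitrarily if the class has weight zero. Keep these 26 vectors fixed and let the class weights vary. The palette polynomial becomes $f_{\gamma,\theta}$ for some $\gamma\in[0,1]^5$ and $\theta\in[0,4/27]^{22}$. The original class weights maximize it, with value $\lambda(P_d)>\tau>4/27$, so Lemma~\ref{lem:weights} gives the required bounds.

Put $\rho_d\coloneqq\lambda(P_d)-\tau>0$ and $\sigma_d\coloneqq4^{1-d}/65$. We prove the following statements by induction on $d\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\rho_{d-1}\le\sigma_d^3/144$.
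\item Every good weighting of $P_{d-1}$ gives weight at least $\sigma_d$ to each of $E_d,T_d,T_{d+1},T_{d+2}$.
\end{enumerate}
For $d=1$, statement (a) holds because $144\cdot65^3<10^8$, and (b) holds by the definition of a good weighting.

Assume both statements for $d$. An optimal weighting of $P_d$ is good, so its projection satisfies (b). Lemma~\ref{lem:split}(ii) therefore gives $k_d>\sigma_d^3/\rho_{d-1}\ge144$. By Lemma~\ref{lem:split}(i),
\[
\rho_d\le\frac{\rho_{d-1}}{k_d}\le\frac1{64}\cdot\frac{\sigma_d^3}{144}=\frac{\sigma_{d+1}^3}{144},
\]
which is (a) for $d+1$.

Now let $\bx$ be any good weighting of $P_d$. Applying (b) to its projection shows that each of $E_d,T_d,T_{d+1},T_{d+2}$ has weight at least $\sigma_d>\sigma_{d+1}$. Each of $E_{d+1}$ and $T_{d+3}$ has the form $T_d\times J$ with $|J|\ge k_d/3$. By Lemma~\ref{lem:split}(ii) and (a), its weight is at least
\[
\frac{\sigma_d}3-\sqrt{\frac{\rho_{d-1}}{\sigma_d}}\ge\frac{\sigma_d}3-\frac{\sigma_d}{12}=\sigma_{d+1}.
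\]
This is (b) for $d+1$, and the induction is complete.

The sequence $(P_d)$ is projective, and (a) shows that $\lambda(P_d)\to\tau$. Hence $\tau\in\Ru_3$.
\end{proof}

\section{Propagation of intervals}\label{sec:intervals}
We first extend the interval of Theorem~\ref{thm:seed} to $[4/27,1]$ within uniformity 3, and then increase the uniformity one step at a time.

For $\ell>0$ and $p\in[0,1]$, define
\[
g_\ell(p)\coloneqq\max_{0\le u\le1}\bigl(pu^3+\ell u^2(1-u)\bigr).
\]
This is a continuous function of $p$. When $p\le\ell/3$, the unique maximizer is $u=2\ell/(3(\ell-p))$, and
\begin{equation}\label{eq:g}
g_\ell(p)=\frac{4\ell^3}{27(\ell-p)^2}.
\end{equation}
Thus $g_\ell$ is strictly increasing on $[0,\ell/3]$ and fixes $\ell/3$. For $p<\ell/3$ the maximizer is less than 1, so $p<g_\ell(p)<\ell/3$. We will use the values of $\ell$ in
\[
L\coloneqq\Bigl\{\frac9{20},\ \frac12,\ \frac23,\ 1,\ \frac32,\ 3\Bigr\}.
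\]

\begin{lemma}\label{lem:cone}
For every $\ell\in L$, we have $g_\ell(\Ru_3)\subseteq\Ru_3$.
\end{lemma}
\begin{proof}
A $2$-palette is a digraph in which loops are allowed, and its Lagrangian is defined as before. A transitive tournament on 10 vertices has Lagrangian $9/20$. The complete loopless digraphs on 2 and 3 vertices have Lagrangians $1/2$ and $2/3$. A single vertex has Lagrangian 1 with a loop and 0 without one. We can therefore choose $2$-palettes $D_1,D_2,D_3$ with $\lambda(D_1)+\lambda(D_2)+\lambda(D_3)=\ell$.

For a $3$-palette $P$, let $\widehat P$ have color set $X\sqcup\{z\}$, where $X\coloneqq C(P)\times C(D_1)\times C(D_2)\times C(D_3)$. Its admissible triples are of two kinds.
\begin{enumerate}
\item The triples in $X^3$ whose $C(P)$-components form a triple of $P$.
\item For each $i\in[3]$, the triples with $z$ in position $i$ and the other two entries in $X$, such that the $C(D_i)$-components of these two entries, read in order, form a pair of $D_i$.
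\end{enumerate}
Give $X$ total weight $u$, distributed according to a probability vector with marginals $\bx,\bx_1,\bx_2,\bx_3$. The polynomial of $\widehat P$ then equals
\[
u^3\Lambda_P(\bx)+u^2(1-u)\sum_{i=1}^3\Lambda_{D_i}(\bx_i).
\]
A product distribution makes all four marginals optimal at once. Hence $\lambda(\widehat P)=g_\ell(\lambda(P))$.

A homomorphism $P\to Q$ induces a homomorphism $\widehat P\to\widehat Q$ that fixes $z$ and the last three components. The construction therefore preserves projective sequences, and the lemma follows from the continuity of $g_\ell$.
\end{proof}

\begin{proposition}\label{prop:three}
We have $[4/27,1]\subseteq\Ru_3$.
\end{proposition}
\begin{proof}
Put $p_0\coloneqq4/27$, and let $\ell\in L$, so that $p_0<\ell/3$. The iterates $p_{j+1}\coloneqq g_\ell(p_j)$ increase to a fixed point of $g_\ell$ in $[0,\ell/3]$, which must be $\ell/3$. Moreover, $g_\ell$ maps $[p_j,p_{j+1}]$ onto $[p_{j+1},p_{j+2}]$. By Lemma~\ref{lem:cone},
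\begin{equation}\label{eq:propagate}
[p_0,g_\ell(p_0)]\subseteq\Ru_3\quad\Longrightarrow\quad[p_0,\ell/3)\subseteq\Ru_3.
\end{equation}
Formula~\eqref{eq:g} gives the following values.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccccc}
\ell&\frac9{20}&\frac12&\frac23&1&\frac32&3\\ \hline
g_\ell(p_0)&\frac4{27}\bigl(1+\frac{61}{531380}\bigr)&\frac{54}{361}&\frac8{49}&\frac{108}{529}&\frac{1458}{5329}&\frac{2916}{5929}\\
\ell/3&\frac3{20}&\frac16&\frac29&\frac13&\frac12&1
\end{array}
\]
Since $61/531380<1/7000$, Theorem~\ref{thm:seed} supplies the hypothesis of~\eqref{eq:propagate} for $\ell=9/20$. The conclusion for each column supplies the hypothesis for the next, because
\[
\frac{54}{361}<\frac3{20},\qquad\frac8{49}<\frac16,\qquad\frac{108}{529}<\frac29,\qquad\frac{1458}{5329}<\frac13,\qquad\frac{2916}{5929}<\frac12.
\]
Thus $[4/27,1)\subseteq\Ru_3$. The value 1 is the Lagrangian of a single monochromatic triple.
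\end{proof}

In the next lemma, the palette $P\times\{z\}$ is the lift used in~\cite[Section 2]{ll}; compare Peng~\cite{peng} for ordinary densities.

\begin{lemma}\label{lem:lift}
For every $r\ge3$, we have $[4r^{-r},1]\subseteq\Ru_r$.
\end{lemma}
\begin{proof}
We use induction on $r$, starting from Proposition~\ref{prop:three}. Let $r\ge4$, and put $m\coloneqq4(r-1)^{-(r-1)}$ and
\[
\kappa\coloneqq\max_{0\le u\le1}u^{r-1}(1-u)=\frac{(r-1)^{r-1}}{r^r}.
\]
Given an $(r-1)$-palette $P$ and a new color $z$, consider the three $r$-palettes
\[
P\times\{z\},\qquad(P\times\{z\})\cup(\{z\}\times P),\qquad P\times C(P).
\]
Their Lagrangians are $\kappa\lambda(P)$, $2\kappa\lambda(P)$, and $\lambda(P)$, and each construction preserves homomorphisms. Since $[m,1]\subseteq\Ru_{r-1}$, we obtain
\[
[\kappa m,\kappa]\cup[2\kappa m,2\kappa]\cup[m,1]\subseteq\Ru_r.
\]
Here $\kappa m=4r^{-r}$. The first two intervals meet because $m\le4/27<1/2$. For the last two, note that $\kappa=\frac1r(1-\frac1r)^{r-1}>\frac1{3r}$ and $(r-1)^{r-1}\ge(r-1)^3\ge6r$. Hence $2\kappa>\frac2{3r}\ge m$, and the union is $[4r^{-r},1]$.
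\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lift} and Proposition~\ref{prop:projective} give $[4r^{-r},1]\subseteq\Pu r$. Theorem~\ref{thm:low}(i) identifies the densities below $4r^{-r}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from Theorem~\ref{thm:main}, since the densities below $4r^{-r}$ are algebraic. For (ii), Lemma~\ref{lem:lift} shows that each point of $[4r^{-r},1]$ is a limit of members of $\Du_r$, and $\Du_r\subseteq\Pufin r$ by Theorem~\ref{thm:low}(ii). For (iii), Theorem~\ref{thm:main}, Lemma~\ref{lem:lift}, and the inclusion $\Du_r\subseteq\Ru_r$ give $\Pu r\subseteq\Ru_r$. Proposition~\ref{prop:projective} gives the reverse inclusion.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
For sufficiently large $r$, Li and Liu also showed that the countable part of $\Pu r$ is dense in $[r^{-r},4r^{-r})$~\cite[Theorem 1.4(i)]{ll}. Unlike their main theorem, this statement fails for $r=3$. A $3$-palette with Lagrangian below $2/27$ has no triple with a repeated color and contains at most one ordering of any three colors. Its polynomial is therefore the edge polynomial of a $3$-graph. Baber and Talbot~\cite{bt} proved that every number in $[0.2299,0.2316)$ is a jump for ordinary densities of $3$-graphs. Consequently, some open subinterval of $(1/27,2/27)$ misses $\Du_3$, and hence misses $\Pu3$. The present argument does not decide for which small $r\ge4$ the countable part is dense.

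\end{document}
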